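\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Var}{Var}

\title{Largest Sizes and Hook Lengths of Simultaneous Core Partitions with Arbitrarily Many Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact formula for the largest size of a simultaneous core partition with any number of moduli, when the moduli are fixed nonnegative rational combinations of two large ones. In particular, for every linear family $(m_1s+r_1,\dots,m_ks+r_k)$ the largest size is eventually a quasipolynomial of degree four. We also prove that for any three moduli, and for every telescopic extension of them, a single core has at least as many hooks of each length as every other core. Finally, we determine the largest size for gluings of numerical semigroups, which gives a closed formula for all complete intersections.
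\end{abstract}

\section{Introduction}

A \emph{partition} $\la=(\la_1,\dots,\la_\ell)$ is a weakly decreasing sequence of positive integers, and its \emph{size} $|\la|$ is the sum of its terms. Its \emph{Young diagram} has $\la_i$ boxes in row $i$. The \emph{hook length} of a box counts the box together with the boxes to its right in its row and below it in its column. We write $f_\la(n)$ for the number of boxes with hook length $n$. If no hook length is divisible by any of the \emph{moduli} $s_1,\dots,s_k$, then $\la$ is an \emph{$(s_1,\dots,s_k)$-core}. Figure~\ref{fig} shows two $(4,5,6)$-cores.

\begin{figure}[htbp]
\[
\begin{array}{cccc}7&3&2&1\\3\\2\\1\end{array}
\qquad\qquad
\begin{array}{cc}3&2\\2&1\end{array}
\]
\caption{The hook lengths of $(4,1,1,1)$ and of $(2,2)$.}\label{fig}
\end{figure}

We always assume that $\gcd(s_1,\dots,s_k)=1$, and we put $\N=\{0,1,2,\dots\}$. The set of cores is then finite and depends only on the numerical semigroup $S=\langle s_1,\dots,s_k\rangle$ of $\N$-linear combinations of the moduli \cite{KN}. Let $M(S)$ be the largest size of a core. Let $\kappa(S)$ be the core whose first-column hook lengths are the elements of $\N\setminus S$.

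Cores label the blocks of symmetric groups \cite{JK}, and simultaneous cores are well understood for two moduli. Anderson \cite{And} counted the $(a,b)$-cores, and Johnson \cite{PJ} found their average size. Olsson and Stanton \cite{OS} proved that $M(\langle a,b\rangle)=(a^2-1)(b^2-1)/24$. Vandehey \cite{Van} and Fayers \cite{Fay} showed that the diagram of $\kappa(\langle a,b\rangle)$ contains the diagram of every $(a,b)$-core. Recently, Aydemir \cite{Ayd} found the largest size of an $(a,b)$-core with distinct parts.

With more moduli, the largest size has been determined one family at a time. Yang, Zhong and Zhou \cite{YZZ} treated $(s,s+1,s+2)$, and Xiong \cite{Xi} treated $(s,s+1,\dots,s+p)$. Sha and Xiong \cite{SX} proved the formula for $(s,ms-1,ms+1)$ conjectured by Nath and Sellers \cite{NS}, and they pointed to the lack of methods for four or more moduli. The containment theorem does not extend either. Aggarwal \cite{Agg} showed that for pairwise coprime $a<b<c$, one $(a,b,c)$-core contains all the others only when $c\in\langle a,b\rangle$.

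In this paper we prove three theorems, each of which allows any number of moduli. The first covers all linear families at once. A \emph{pattern} is a list of nonzero vectors $g_i=(u_i,v_i)\in\Q_{\ge0}^2$, $1\le i\le k$, with $g_1=(1,0)$ and $g_2=(0,1)$. Let $\Lambda$ be the group that they generate. Put $G=\Lambda/\Z^2$ and $D=|G|$, and let $\rho$ be the largest of the numbers $u_i,v_i$. Functions $\xi,\eta:G\to\Q$ form an \emph{admissible pair} if, for all $\gamma\in G$ and all $i$, the point $(\xi(\gamma),\eta(\gamma))$ lies in the coset $\gamma$ and
\[
\xi(\gamma+g_i)\le\xi(\gamma)+u_i,\qquad \eta(\gamma+g_i)\le\eta(\gamma)+v_i .
\]
Up to adding integer constants to $\xi$ and $\eta$, a pattern has finitely many admissible pairs.

Let $a,b$ be positive integers for which the numbers $s_i=u_ia+v_ib$ are integers with greatest common divisor $1$. Then $\tau=(b/D,-a/D)$ lies in $\Lambda$ (see Section~\ref{sec:pairs}). Let $\E$ denote the average over $G$, and put $\xi_0=\xi-\E\xi$, $\eta_0=\eta-\E\eta$ and $\xi_1(\gamma)=\xi_0(\gamma-\tau)$. Define
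\begin{align*}
Q_{\xi,\eta}={}&\tfrac12\,\E\bigl[a^2\xi_0^2+ab(\xi_0+\xi_1)\eta_0+b^2\eta_0^2\bigr]\\
&+\tfrac D2\,\E\bigl[(\xi_1-\xi_0)\eta_0\,(a\xi_0+a\xi_1+b\eta_0)\bigr]
-\tfrac{D^2}2\bigl(\E[(\xi_1-\xi_0)\eta_0]\bigr)^2 .
\end{align*}
Once $a$ and $b$ are fixed modulo $D$, this is a polynomial in $a,b$ of degree at most two.

\begin{theorem}\label{thm:size}
There is an absolute constant $K$ such that, for every pattern and all $a,b\ge KD^2\rho$ as above, the largest size of an $(s_1,\dots,s_k)$-core is
\[
\frac1{24}\left(\frac{a^2b^2}{D^2}-a^2-b^2+1\right)+\max_{(\xi,\eta)}Q_{\xi,\eta},
\]
where the maximum is over all admissible pairs. The largest cores are exactly the partitions attached in Section~\ref{sec:pairs} to the pairs that attain this maximum.
\end{theorem}

\begin{corollary}\label{cor:linear}
Let $m_1,\dots,m_k$ be positive integers and $r_1,\dots,r_k$ integers, with the ratios $r_i/m_i$ not all equal. For all large $s$ for which the moduli have greatest common divisor $1$, the largest size of an $(m_1s+r_1,\dots,m_ks+r_k)$-core is given by a quasipolynomial in $s$ of degree four. The number of largest cores is bounded independently of $s$.
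\end{corollary}

\begin{remark}
If the least modulus is $s$ and the greatest is $s+w$, we can take $a=s$, $b=s+w$, $\rho=1$ and $D\le w$. So Theorem~\ref{thm:size} applies to every such set of moduli with $s\ge Kw^2$. A threshold of the same order appears in O'Neill and Pelayo's description of Ap\'ery sets \cite{OP}. Invariants such as the genus and the Frobenius number are known to be eventually quasipolynomial in parametrized families \cite{BGW,KO,OP}. Those results concern the semigroup itself, whereas $M(S)$ is a maximum over all cores and can exceed $|\kappa(S)|$.
\end{remark}

Our second theorem replaces containment of diagrams by containment of hook length multisets. It needs no assumption on the size of the moduli.

\begin{theorem}\label{thm:hooks}
Put $d_i=\gcd(s_1,\dots,s_i)$, and suppose that
\[
\frac{d_{i-1}}{d_i}\,s_i\in\langle s_1,\dots,s_{i-1}\rangle\qquad\text{for }4\le i\le k .
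\]
(There is no condition when $k\le3$.) Then every $(s_1,\dots,s_k)$-core $\la$ satisfies
\[
f_\la(n)\le f_{\kappa(S)}(n)\qquad\text{for all }n\ge1 .
\]
\end{theorem}

\begin{remark}
Under this hypothesis, $\kappa(S)$ maximizes at once every statistic $\sum_n c_nf_\la(n)$ with $c_n\ge0$. These include the number of corners, the $t$-weight for every $t$, and the size, which was the statistic studied in \cite{OS,SX,YZZ}. Moreover, the product of the hook lengths of any core divides that of $\kappa(S)$.
\end{remark}

The third theorem builds new cases from old ones.

\begin{theorem}\label{thm:glue}
Let $S_1,S_2$ be numerical semigroups, and let $d_1\in S_2$ and $d_2\in S_1$ be coprime positive integers. Then the gluing $S=d_1S_1+d_2S_2$ satisfies
\[
M(S)=d_1^2M(S_1)+d_2^2M(S_2)+\frac{(d_1^2-1)(d_2^2-1)}{24}.
\]
If $S=\langle s_1,\dots,s_k\rangle$ is a complete intersection whose relations have degrees $b_1,\dots,b_{k-1}$, then
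\[
M(S)=|\kappa(S)|=\frac{1+\sum_jb_j^2-\sum_is_i^2}{24}.
\]
\end{theorem}

The following examples illustrate the three theorems.

\begin{example}\label{ex:intro}
(1) For all large $n$, the largest size of a $(5n,5n+2,5n+3,5n+5)$-core is $25\binom{n+2}4+7n(n+1)+1$. We derive this in Example~\ref{ex:calc}.

(2) We have $\kappa(\langle4,5,6\rangle)=(4,1,1,1)$. Its diagram does not contain the core $(2,2)$, but Figure~\ref{fig} shows that its multiset of hook lengths does contain that of $(2,2)$. Theorem~\ref{thm:hooks} fails for general quadruples: $(2,2)$ is also a $(4,5,6,7)$-core, while $\kappa(\langle4,5,6,7\rangle)=(1,1,1)$.

(3) Since $\langle14,15,20,21\rangle=7\langle2,3\rangle+5\langle3,4\rangle$, the largest $(14,15,20,21)$-core has size $49\cdot1+25\cdot5+48=222$.
\end{example}

Section~\ref{sec:beta} collects the facts that we need about $\beta$-sets and Ap\'ery sets. In Section~\ref{sec:pairs} we construct a core from each admissible pair and compute its size. In Section~\ref{sec:adjust} we show that every other core can be enlarged, which proves Theorem~\ref{thm:size}. Section~\ref{sec:critical} reduces Theorem~\ref{thm:hooks} to a single hook length, and Section~\ref{sec:height} settles that case by an induction resembling the Euclidean algorithm. Theorem~\ref{thm:glue} is proved in Section~\ref{sec:glue}.

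\section{$\beta$-sets and Ap\'ery sets}\label{sec:beta}

The \emph{$\beta$-set} $\beta(\la)$ is the set of hook lengths in the first column of $\la$. It is convenient to work with its complement.

\begin{definition}
A \emph{profile} is a set $\Delta\subseteq\Z$ that is bounded below and contains all large integers. Its \emph{charge} is $\mu(\Delta)=|\N\setminus\Delta|-|\Delta\setminus\N|$. It is an \emph{$S$-module} if $\Delta+S\subseteq\Delta$.
\end{definition}

Note that $\mu(\Delta+m)=\mu(\Delta)+m$. Every profile $\Delta$ is a translate of $\N\setminus\beta(\la)$ for a unique partition $\la=\la(\Delta)$. For example, $\kappa(S)=\la(S)$.

\begin{lemma}[see \cite{CHK,JK,KN}]\label{lem:dict}
The boxes of $\la(\Delta)$ correspond to the pairs $x<y$ with $x\in\Delta$ and $y\notin\Delta$, and the hook length of such a box is $y-x$. In particular, $\la(\Delta)$ is an $(s_1,\dots,s_k)$-core if and only if $\Delta$ is an $S$-module.
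\end{lemma}

If $s>0$ and $\Delta+s\subseteq\Delta$, the \emph{Ap\'ery set} $\Ap(\Delta,s)=\Delta\setminus(\Delta+s)$ consists of the least element of $\Delta$ in each class modulo $s$. Means and variances over finite sets always refer to the uniform distribution. Part (3) below is a form of the well-known quadratic formula for the size of an $s$-core \cite{PJ}.

\begin{lemma}\label{lem:size}
Let $\Delta$ be a profile with charge $\mu$.
\begin{enumerate}
\item[(1)] If $\Delta'$ is a profile, $U=\Delta\setminus\Delta'$ and $V=\Delta'\setminus\Delta$, then
\[
|\la(\Delta')|-|\la(\Delta)|=\sum_{x\in U}(x-\mu)+\sum_{x\in V}(\mu-x)-\binom{|U|-|V|}2,
\]
where $\binom m2=m(m-1)/2$ for every integer $m$.
\item[(2)] As $t\to0^-$, we have $\log\bigl((1-e^t)\sum_{x\in\Delta}e^{xt}\bigr)=\mu t+|\la(\Delta)|\,t^2+O(t^3)$.
\item[(3)] If $\Ap(\Delta,s)$ has mean $\bar w$ and variance $\sigma^2$, then
\[
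\mu=\bar w-\frac{s-1}2,\qquad |\la(\Delta)|=\frac{\sigma^2}2-\frac{s^2-1}{24}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), translate so that $\Delta,\Delta'\subseteq\N$. Lemma~\ref{lem:dict} then gives $|\la(\Delta)|=\sum_{y\in\N\setminus\Delta}y-\binom\mu2$. Subtract this from the same formula for $\Delta'$.

For (2), translate so that $\mu=0$. The sets $U=\N\setminus\Delta$ and $V=\Delta\setminus\N$ have equal cardinality, and (1) gives $|\la(\Delta)|=\sum_Ux-\sum_Vx$. Hence
\[
(1-e^t)\sum_{x\in\Delta}e^{xt}=1+(1-e^t)\Bigl(\sum_Ve^{xt}-\sum_Ue^{xt}\Bigr)=1+|\la(\Delta)|\,t^2+O(t^3).
\]

Part (3) follows from (2), the identity $\sum_{x\in\Delta}e^{xt}=(1-e^{st})^{-1}\sum_{w\in\Ap(\Delta,s)}e^{wt}$, and the expansion
\begin{equation}\label{eq:log}
\log\frac{e^{st}-1}{st}=\frac{st}2+\frac{s^2t^2}{24}+O(t^4).\qedhere
\end{equation}
\end{proof}

\section{The cores of admissible pairs}\label{sec:pairs}

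Fix a pattern and integers $a,b$ as in the introduction. Let $\Gamma\subseteq\Lambda$ be the monoid generated by the $g_i$, and put
\[
\pi(x,y)=ax+by,\qquad R=D\rho,\qquad H=ab/D .
\]
Then $\pi(\Gamma)=S$ and $\pi(\Lambda)=\Z$. Choose a basis of $\Lambda$ consisting of a kernel vector $c\,(b,-a)$ and a vector with image $1$. Its determinant is $\pm c$, and $\Lambda$ has covolume $1/D$. So the kernel of $\pi$ on $\Lambda$ is generated by $\tau=(b/D,-a/D)$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item[(1)] If $(x,y)\in\Gamma$ and $x\ge R$, then $(x-1,y)\in\Gamma$. The same holds for the second coordinate.
\item[(2)] If $(x,y)\in\Lambda$ and $x,y\ge R$, then $(x,y)\in\Gamma$.
\item[(3)] If $(\xi,\eta)$ is admissible, any two values of $\xi$ differ by less than $R$, and so do any two values of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among any $D$ generators, with repetition allowed, some nonempty subcollection has its sum in $\Z^2$, hence in $\N^2$. So every element of $\Gamma$ is a vector of $\N^2$ plus a sum of at most $D-1$ generators. The coordinates of the latter sum are less than $R$. This proves (1). Since $G$ is finite, every coset meets $\Gamma$, and therefore contains a sum of at most $D-1$ generators. This proves (2) and (3).
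\end{proof}

By (3), there are finitely many admissible pairs up to integer constants. There is at least one, given by the fractional parts of the two coordinates.

\begin{definition}
For an admissible pair, put
\[
W(\xi,\eta)=\bigcup_{\gamma\in G}\bigl((\xi(\gamma),\eta(\gamma))+\N^2\bigr),\qquad \Delta(\xi,\eta)=\pi\bigl(W(\xi,\eta)\bigr).
\]
The partition attached to the pair is $\la(\Delta(\xi,\eta))$.
\end{definition}

Admissibility says that $W(\xi,\eta)$ is closed under adding each $g_i$. So $\Delta(\xi,\eta)$ is an $S$-module, and the attached partition is a core.

\begin{proposition}\label{prop:size}
If $a,b\ge DR$, then
\[
|\la(\Delta(\xi,\eta))|=\frac{H^2-a^2-b^2+1}{24}+Q_{\xi,\eta}.
\]
\end{proposition}

\begin{proof}
Write $W=W(\xi,\eta)$. For $z=(x,y)$ in the coset $\gamma$, we have $z+j\tau\in W$ if and only if
\[
x+jb/D-\xi(\gamma+j\tau)\ge0\quad\text{and}\quad y-ja/D-\eta(\gamma+j\tau)\ge0 .
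\]
By Lemma~\ref{lem:cone}(3), the first expression increases with $j$ and the second decreases. So each fibre of $\pi$ meets $W$ in a finite interval, and $\pi$ maps $W\setminus(W+\tau)$ bijectively onto $\Delta(\xi,\eta)$. In the coset $\gamma$, the set $W\cap(W+\tau)$ is the quadrant with corner $(\xi(\gamma-\tau)+b/D,\eta(\gamma))$. Put
\[
p(\gamma)=a\xi(\gamma)+b\eta(\gamma),\qquad q(\gamma)=a\xi(\gamma-\tau)+b\eta(\gamma)+H .
\]
Summing over the quadrants gives
\begin{equation}\label{eq:gf}
\sum_{n\in\Delta(\xi,\eta)}e^{nt}=\frac{D\,(\E e^{pt}-\E e^{qt})}{(1-e^{at})(1-e^{bt})}.
\end{equation}
Let $p_j,q_j$ be the $j$th central moments of $p,q$. Since $\E q=\E p+H$,
\[
e^{-t\E p}\,\frac{\E e^{qt}-\E e^{pt}}{Ht}
=1+\frac t2\Bigl(H+\frac{q_2-p_2}H\Bigr)+\frac{t^2}6\Bigl(H^2+3q_2+\frac{q_3-p_3}H\Bigr)+O(t^3).
\]
Take logarithms, and use \eqref{eq:log}, \eqref{eq:gf} and Lemma~\ref{lem:size}(2). We obtain
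\begin{equation}\label{eq:moments}
|\la(\Delta(\xi,\eta))|=\frac{H^2-a^2-b^2+1}{24}+\frac{p_2+q_2}4+\frac{q_3-p_3}{6H}-\frac{(q_2-p_2)^2}{8H^2}.
\end{equation}
The centred versions of $p$ and $q$ are $a\xi_0+b\eta_0$ and $a\xi_1+b\eta_0$. Since $\xi_0$ and $\xi_1$ have the same moments,
\begin{align*}
p_2+q_2&=2\,\E[a^2\xi_0^2+ab(\xi_0+\xi_1)\eta_0+b^2\eta_0^2],\\
q_2-p_2&=2ab\,\E[(\xi_1-\xi_0)\eta_0],\\
q_3-p_3&=3ab\,\E[(\xi_1-\xi_0)\eta_0(a\xi_0+a\xi_1+b\eta_0)] .
\end{align*}
So the last three terms of \eqref{eq:moments} add up to $Q_{\xi,\eta}$.
\end{proof}

\section{Adjustments of a largest core}\label{sec:adjust}

We first locate a largest core approximately. We then identify it exactly by one adjustment, which adds low elements to its profile and removes high ones. Adjustments of $\beta$-sets were used for particular families in \cite{SX,Xi,YZZ}.

Put
\[
\eps=\frac{R(a+b)}H=D^2\rho\Bigl(\frac1a+\frac1b\Bigr).
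\]
In this section $o(1)$ denotes a quantity bounded in absolute value by a function of $\eps$ alone that tends to $0$ with $\eps$. In particular, the bound does not depend on the pattern. Each of $1/a$, $a/H$ and $b/H$ is at most $\eps$.

\begin{lemma}\label{lem:spacing}
Let $\Delta$ be an $S$-module, and let $w_0<\dots<w_{a-1}$ be the elements of $\Ap(\Delta,a)$. Then
\[
w_j-w_i\le\Bigl(\frac{j-i}a+3\eps\Bigr)H\qquad\text{for }i\le j .
\]
\end{lemma}

\begin{proof}
The points of $\Lambda$ on the first axis form $\frac1e\Z\times\{0\}$ for some divisor $e$ of $D$, and the horizontal rows of $\Lambda$ are $e/D$ apart. Modulo $a$, the map $\pi$ sends each row onto a coset of the subgroup $J\subseteq\Z/a\Z$ of order $e$. Passing to the next row adds a fixed element of $(\Z/a\Z)/J$. This element is a generator, since $\pi$ is onto.

Let $l=\lceil(j-i)/e\rceil$. Consider the points with $R\le x<R+1$ in the lowest $l+1$ rows with $y\ge R$. They lie in $\Gamma$ by Lemma~\ref{lem:cone}(2), and their images under $\pi$ are at most
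\[
(R+1)(a+b)+\frac{lbe}D\le(R+2)(a+b)+\frac{(j-i)b}D\le\Bigl(\frac{j-i}a+3\eps\Bigr)H .
\]
Add these images to $w_0,\dots,w_i$. The sums lie in $\Delta$. The first row produces a union of cosets of $J$ containing at least $i+1$ residues. Each further row produces at least one new coset, until all residues are reached. So the sums cover at least $\min(a,i+1+le)\ge j+1$ residues modulo $a$, and one of them is at least $w_j$.
\end{proof}

\begin{lemma}\label{lem:macro}
Suppose that $\la(\Delta)$ is a largest core and $\min\Delta=0$. Then $\mu(\Delta)=(\frac12+o(1))H$, and the largest integer outside $\Delta$ is $(1+o(1))H$.
\end{lemma}

\begin{proof}
In \eqref{eq:moments} we have $|p_j|,|q_j|\le(\eps H)^j$ by Lemma~\ref{lem:cone}(3). So every admissible pair gives a core of size $(\frac1{24}+o(1))H^2$. By maximality and Lemma~\ref{lem:size}(3),
\[
\frac1{a^2}\sum_{i<j}\Bigl(\frac{w_j-w_i}H\Bigr)^2\ge\frac1{12}-o(1).
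\]
On the other hand, $a^{-2}\sum_{i<j}((j-i)/a)^2<\frac1{12}$.

Suppose that $w_{a-1}=(1-\theta)H$ with $0<\theta\le1$. There are $(\theta^2/8+o(1))a^2$ pairs with $j-i\ge(1-\theta/2)a$, and each of them satisfies
\[
\Bigl(\frac{w_j-w_i}H\Bigr)^2\le(1-\theta)^2\le\Bigl(\frac{j-i}a\Bigr)^2-\frac{\theta^2}4 .
\]
Applying Lemma~\ref{lem:spacing} to the other pairs gives $\theta^4/32\le o(1)$. Hence $w_{a-1}\ge(1-o(1))H$.

Lemma~\ref{lem:spacing}, applied to the pairs $(0,i)$ and $(i,a-1)$, now gives $w_i=(i/a+o(1))H$ for all $i$. The charge is given by Lemma~\ref{lem:size}(3), and the largest integer outside $\Delta$ is $w_{a-1}-a$.
\end{proof}

\begin{proposition}\label{prop:exact}
If $\eps$ is smaller than a suitable absolute constant, then every largest core is attached to an admissible pair.
\end{proposition}

\begin{proof}
Let $\Delta$ be as in Lemma~\ref{lem:macro}, and put $\widetilde\Delta=\{z\in\Lambda:\pi(z)\in\Delta\}$. We use the rescaled coordinates $X=ax/H$ and $Y=by/H$. In these coordinates $\pi=(X+Y)H$ and $\tau=(1,-1)$. Every point of $\Lambda$ with $X,Y\ge\eps$ lies in $\Gamma$, and $\Gamma\subseteq\widetilde\Delta$.

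\medskip\noindent\textbf{Step 1. The boundary of $\widetilde\Delta$ is close to a staircase.}
Lift the largest integer outside $\Delta$ to a point $z^*\in\Lambda$ with $\eps\le X^*<1+\eps$. Since $z^*\notin\Gamma$, we have $Y^*<\eps$. Lemma~\ref{lem:macro} then gives $X^*=1+o(1)$ and $Y^*=o(1)$.

The set $z^*-\Gamma+\Z\tau$ is disjoint from $\widetilde\Delta$. So there is $\delta=o(1)$, with $\delta\ge\eps$, such that no point with $X\le j+1-\delta$ and $Y\le-j-\delta$ lies in $\widetilde\Delta$, for any $j\in\Z$. Given a point of $\widetilde\Delta$, choose $j$ with $j-\delta<X\le j+1-\delta$. Then $Y>-j-\delta$. Thus
\begin{equation}\label{eq:stair}
\widetilde\Delta\subseteq\Omega+\Z\tau,\qquad\text{where }\Omega=\{z\in\Lambda:X,Y>-\delta\}.
\end{equation}
We may assume that $\delta<1/100$.

\medskip\noindent\textbf{Step 2. The adjustment.}
Let $P$ be the set of points of $\widetilde\Delta$ with $X,Y<1/4$. Then $0\in P$, and $P\subseteq\Omega$ by \eqref{eq:stair}. Let $\xi(\gamma)$ and $\eta(\gamma)$ be the least values of $x$ and of $y$ on $(P+\Gamma)\cap\gamma$. This pair is admissible, and $\xi,\eta<R$. With $W=W(\xi,\eta)$ we have
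\[
P\cup\Gamma\subseteq W\subseteq\Omega .
\]
Put $\Delta'=\pi(W)$, $U=\Delta\setminus\Delta'$ and $V=\Delta'\setminus\Delta$. We shall prove that $U$ and $V$ are empty.

Choose $\omega\in\N^2$ with both rescaled coordinates in $[2\delta,3\delta]$, and put $m=\pi(\omega)\in S$. Then $\Omega+\omega\subseteq\Gamma$. So both $\Delta$ and $\Delta'$ contain $S$ and are contained in $S-m$. It follows that
\begin{equation}\label{eq:few}
|U|+|V|\le|(S-m)\setminus S|=m\le6\delta H .
\end{equation}

\medskip\noindent\textbf{Step 3. Every element of $V$ is at most $(\frac14+2\delta)H$.}
Let $z\in W\setminus\widetilde\Delta$ lie in the coset $\gamma$. One of its rescaled coordinates is less than $\delta$, say $Y<\delta$. Choose $z'\in(P+\Gamma)\cap\gamma$ with second coordinate $\eta(\gamma)$. By Lemma~\ref{lem:cone}(1), we can arrange that $X'<\frac14+\delta$. If $X\ge\frac14+\delta$, then $z\in z'+\N^2\subseteq\widetilde\Delta$, which is false. Hence $X+Y<\frac14+2\delta$.

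\medskip\noindent\textbf{Step 4. The elements of $U$ have sum at least $(\frac58-2\delta)H|U|$.}
By \eqref{eq:stair}, each element of $U$ has a lift in $\Omega$. This lift lies outside $\Gamma$ and outside $P$. So one of its rescaled coordinates lies in $(-\delta,\delta)$, and the other is at least $1/4$. If the latter exceeds $1-\delta$, the element is at least $(1-2\delta)H$. Otherwise the lift lies in one of the strips
\[
Z_1=\{\tfrac14\le X\le1-\delta,\ |Y|<\delta\},\qquad Z_2=\{|X|<\delta,\ \tfrac14\le Y\le1-\delta\}.
\]
The map $\pi$ is injective on the lattice points of $Z_1\cup Z_2$.

Let $z\in Z_1$ lie in the coset $\gamma$. Since $W\subseteq\Omega$, the point $z$ lies in no $W+j\tau$ with $j\ne0$. Also $x\ge R>\xi(\gamma)$. Therefore $\pi(z)\notin\Delta'$ if and only if $y<\eta(\gamma)$. This condition is unchanged when $x$ increases by $1$. So if $\pi(z)\in U$ and the point $(x+1,y)$ still lies in $Z_1$, then $\pi(z)+a\in U$.

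The part of $U$ coming from $Z_1$ is thus a disjoint union of arithmetic progressions. Each has first term at least $(\frac14-\delta)H$ and last term at least $(1-3\delta)H$, so its mean is at least $(\frac58-2\delta)H$. The same argument applies to $Z_2$.

\medskip\noindent\textbf{Step 5. Comparison of sizes.}
Put $N=|U|+|V|$. By Lemma~\ref{lem:size}(1), Lemma~\ref{lem:macro}, Steps 3 and 4, and \eqref{eq:few},
\[
|\la(\Delta')|-|\la(\Delta)|\ge\bigl(\tfrac18-o(1)\bigr)HN-N^2\ge\bigl(\tfrac18-o(1)\bigr)HN .
\]
The left side is not positive, because $\la(\Delta)$ is a largest core. For small $\eps$ this forces $N=0$, that is, $\Delta=\Delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
If $a,b\ge KD^2\rho$, then $\eps\le2/K$. Take $K$ large, and combine Propositions~\ref{prop:size} and~\ref{prop:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Number the moduli so that $r_1/m_1$ is the least ratio and $r_2/m_2$ is the greatest. Then $(m_i,r_i)=u_i(m_1,r_1)+v_i(m_2,r_2)$ with $u_i,v_i\in\Q_{\ge0}$. This is a pattern independent of $s$, with $a=m_1s+r_1$ and $b=m_2s+r_2$. On each class of $s$ modulo $D$, Theorem~\ref{thm:size} expresses the largest size as a quartic plus the maximum of finitely many polynomials of degree at most two. One of these polynomials is eventually the largest. The number of largest cores is at most the number of admissible pairs up to integer constants.
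\end{proof}

\begin{example}\label{ex:calc}
For $(5n,5n+2,5n+3,5n+5)$, take $a=5n$ and $b=5n+5$. The remaining generators are $(\frac35,\frac25)$ and $(\frac25,\frac35)$. Here $D=5$ and $\tau\in\Z^2$, so $Q_{\xi,\eta}=\frac12\Var(a\xi+b\eta)$.

Admissibility says that the values of $5\xi$, and those of $5\eta$, form the Ap\'ery set modulo $5$ of a $\langle2,3\rangle$-module. Up to translation, such a set is $\{0,\pm1,\pm2\}$ or $\{0,\pm1,\pm3\}$, with variance $2$ or $4$. If both are of the second kind, the five relative shifts give the covariances $-4,3,-1,-1,3$. Otherwise the covariance is at most $\sqrt8$. So $\max Q_{\xi,\eta}=(2a^2+3ab+2b^2)/25$, which gives Example~\ref{ex:intro}(1).
\end{example}

\begin{example}
Let $p\ge3$ and $\gcd(s,d)=1$, and consider the moduli $s,s+d,\dots,s+pd$. The generators are $(1-j/p,j/p)$, and $G\cong\Z/p\Z$. The inequalities for $\eta$ with $j=1$, and for $\xi$ with $j=p-1$, imply all the others by iteration. So for $s\ge Kp^2$, the four moduli $s$, $s+d$, $s+(p-1)d$, $s+pd$ have exactly the same largest cores as the whole progression. For $d=1$, their size is therefore given by Xiong's formula \cite{Xi}.
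\end{example}

\section{Critical hook lengths}\label{sec:critical}

We turn to Theorem~\ref{thm:hooks}. For a profile $\Delta$ and any $n\in\Z$, put
\[
f_\Delta(n)=|\{x\in\Delta:x+n\notin\Delta\}| .
\]
For $n>0$ this is $f_{\la(\Delta)}(n)$. Comparing the charges of $\Delta$ and $\Delta+n$ gives $f_\Delta(-n)=f_\Delta(n)+n$. We write $x_+=\max(x,0)$.

\begin{definition}
A positive integer $n\notin S$ is \emph{critical} if, for every nonzero $s\in S$, it is a difference of two elements of $\Ap(S,s)$.
\end{definition}

The next lemma is a maximum principle, valid for every numerical semigroup.

\begin{lemma}\label{lem:max}
Let $\Delta$ be an $S$-module. If $f_\Delta(n)\le f_S(n)$ for every critical $n$, then $f_\Delta(n)\le f_S(n)$ for every $n$.
\end{lemma}

\begin{proof}
Let $s\in S$ be nonzero, and let $w(r)$ be the least element of $\Delta$ in the class $r$ modulo $s$. Counting class by class,
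\[
f_\Delta(n)=\sum_{r\in\Z/s\Z}\Bigl(\frac{w(r+n)-w(r)-n}s\Bigr)_+ .
\]
Replacing $n$ by $n\pm s$ changes each integer in parentheses by $\mp1$. Hence
\begin{equation}\label{eq:convex}
f_\Delta(n+s)-2f_\Delta(n)+f_\Delta(n-s)=|\{w\in\Ap(\Delta,s):w+n\in\Ap(\Delta,s)\}| .
\end{equation}

The function $\phi=f_\Delta-f_S$ is even and vanishes on $S$, so it has finite support. Suppose that its maximum is positive, and let $n$ be the largest integer at which the maximum is attained. Then $n>0$ and $n\notin S$. For every nonzero $s\in S$ we have $\phi(n+s)-2\phi(n)+\phi(n-s)<0$. The right side of \eqref{eq:convex} is nonnegative for $\Delta$, so it is positive for $S$. Thus $n$ is critical, and $\phi(n)>0$ contradicts the hypothesis.
\end{proof}

Next we describe the critical numbers for three generators. The relations that appear are those of S.~M.~Johnson \cite{SJ} and Herzog \cite{Her}. We derive what we need directly.

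\begin{lemma}\label{lem:three}
Let $n$ be critical for $S=\langle a,b,c\rangle$. After possibly interchanging $b$ and $c$, there are positive integers $A,B,C,A',B',C'$ such that
\begin{equation}\label{eq:n}
n=A'a-Cc=B'b-Aa=C'c-Bb
\end{equation}
and $f_S(n)\ge ABC$.
\end{lemma}

\begin{proof}
Let $N_a$ be the least positive integer with $N_aa\in\langle b,c\rangle$, and define $N_b,N_c$ likewise. In a nonzero relation $xa+yb+zc=0$, one of the two signs occurs exactly once. Hence
\begin{equation}\label{eq:small}
xa+yb+zc=0,\quad |x|<N_a,\quad |y|<N_b,\quad |z|<N_c\quad\Longrightarrow\quad x=y=z=0 .
\end{equation}

The set $\Ap(S,c)$ lies in $\langle a,b\rangle$ and is closed under taking summands in $S$. Write $n$ as a difference of two of its elements and cancel common terms. Since neither $n$ nor $-n$ lies in $S$, we get $\pm n=ia-jb$ with $i,j>0$ and $ia,jb\in\Ap(S,c)$. Choose such an expression with $i+j$ minimal.

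If $i\ge N_a$, then $N_aa\in\Ap(S,c)$, so $N_aa=rb$ for some $r>0$. Then $\pm n=(i-N_a)a-(j-r)b$. Both coefficients are positive, again because $\pm n\notin S$, and this contradicts minimality. So $i<N_a$, and likewise $j<N_b$.

Treating the other two Ap\'ery sets in the same way, we obtain signs $\epsilon_1,\epsilon_2,\epsilon_3$ with
\[
\epsilon_1n=i_1a-j_1b,\qquad\epsilon_2n=j_2b-k_2c,\qquad\epsilon_3n=k_3c-i_3a .
\]
Here the coefficients of $a,b,c$ are positive and less than $N_a,N_b,N_c$ respectively. If two signs differed, adding the two equations would contradict \eqref{eq:small}. So the signs agree. After possibly interchanging $b$ and $c$, we get \eqref{eq:n} with $A,A'<N_a$, $B,B'<N_b$ and $C,C'<N_c$.

From \eqref{eq:n} we have $(A+A')a=B'b+Cc$, so $A+A'\ge N_a$. Write $N_aa=yb+zc$ with $y,z\ge0$. Then
\[
(A+A'-N_a)a=(B'-y)b+(C-z)c .
\]
Suppose that the coefficient on the left is positive. It is less than $N_a$, so one coefficient on the right is negative and the other is positive. The positive one contradicts the minimality of $N_b$ or of $N_c$. Hence $N_a=A+A'$. By cyclic symmetry, $N_c=C+C'$ and $N_cc=A'a+Bb$.

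We claim that $(N_a-1)a+(B-1)b-c\notin S$. Otherwise there are $x,y\ge0$ and $z\ge1$ with
\[
(N_a-1-x)a+(B-1-y)b=zc .
\]
Both coefficients on the left are positive, by the minimality of $N_b$ and $N_a$. So $z\ge N_c$. Subtracting $N_cc=A'a+Bb$ gives
\[
(N_a-1-x-A')a=(y+1)b+(z-N_c)c>0,
\]
which contradicts the minimality of $N_a$. This proves the claim.

The number in the claim equals $n+(A-1)a+(B-1)b+(C-1)c$. So every integer $ia+jb+kc$ with $0\le i<A$, $0\le j<B$ and $0\le k<C$ is counted by $f_S(n)$. These $ABC$ integers are distinct by \eqref{eq:small}.
\end{proof}

\section{Adjustments of height functions}\label{sec:height}

We now prove the matching upper bound. The sets below are periodic stepped surfaces, and we encode them by height functions as in the theory of lozenge tilings \cite{Thu}.

\begin{proposition}\label{prop:key}
Let $A,B,C,A',B',C'$ be positive integers, and let $L\subseteq\Z^3$ be generated by
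\[
(A+A',-B',-C),\qquad(-A,B+B',-C'),\qquad(-A',-B,C+C'),
\]
whose sum is zero. Let $T$ be a nonempty proper subset of $\Z^3$ with $T+L=T$ and $T+\N^3\subseteq T$. Then
\[
\{P\in T:P+(A',0,-C)\notin T\}
\]
consists of at most $ABC$ orbits of $L$.
\end{proposition}

\begin{proof}
Put
\[
\nu_1=BC+B'C+B'C',\qquad\nu_2=CA+C'A+C'A',\qquad\nu_3=AB+A'B+A'B' .
\]
We use strong induction on $\nu_1+\nu_2+\nu_3$. The vectors $(A',0,-C)$, $(-A,B',0)$ and $(0,-B,C')$ are congruent modulo $L$. So the statement is unchanged by a simultaneous cyclic permutation of the coordinates, of $(A,B,C)$ and of $(A',B',C')$. We may therefore assume that $\nu_1\le\nu_2,\nu_3$. From now on $B,B',C,C'$ are fixed.

\medskip\noindent\textbf{Step 1. Height functions.}
Let $L'\subseteq\Z^2$ be generated by $(B',C)$ and $(B+B',-C')$. It has index $\nu_1$. A \emph{height function of type $(\alpha,\alpha')$} is a function $h:\Z^2\to\mathbb R$, weakly decreasing in both variables, such that
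\[
h(p+(B',C))=h(p)-\alpha-\alpha',\qquad h(p+(B+B',-C'))=h(p)-\alpha .
\]
We identify functions that differ by a constant, and we put
\[
\Phi(h)=\sum_{p\in\Z^2/L'}\bigl(h(p-(0,C))-h(p)-\alpha'\bigr)_+-BC\alpha .
\]

The projection $L'$ of $L$ has finite index, so every line parallel to the first axis meets $T$ in a half-line. Thus the sets $T$ in the proposition are exactly the sets $\{(x,y,z):x\ge h(y,z)\}$ with $h$ an integer-valued height function of type $(A,A')$. The sum in $\Phi(h)$ counts the orbits in question. So we must prove that $\Phi(h)\le0$. We shall do this for all height functions with $\alpha,\alpha'\ge0$.

\medskip\noindent\textbf{Step 2. Circulations.}
Put $e=(1,0)$ and $e'=(0,1)$, and define the \emph{drops}
\[
\omega(p)=h(p)-h(p+e),\qquad\omega'(p)=h(p)-h(p+e').
\]
They are nonnegative functions on $\Z^2/L'$, and they satisfy
\begin{equation}\label{eq:closed}
\omega(p)+\omega'(p+e)=\omega(p+e')+\omega'(p).
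\end{equation}
Conversely, every nonnegative solution of \eqref{eq:closed} comes from a height function. Its type depends linearly on the drops, with integer coefficients.

Form a directed multigraph on the $\nu_1$ vertices $\Z^2/L'$. For each $p$, it has an arc $p-e'\to p$ carrying $\omega(p)$ and an arc $p\to p-e$ carrying $\omega'(p)$. Equation \eqref{eq:closed} says that inflow equals outflow at $p$. So height functions are the same as nonnegative circulations on this graph.

A height function is the sum of a linear function and an $L'$-periodic one, and the periodic part does not affect the total drops. Solving for the linear part gives
\begin{equation}\label{eq:total}
\sum_p\omega(p)=C\alpha+C'\alpha+C'\alpha',\qquad\sum_p\omega'(p)=\alpha B+\alpha'B+\alpha'B' .
\end{equation}

\medskip\noindent\textbf{Step 3. Extreme rays.}
The nonnegative circulations with $\alpha,\alpha'\ge0$ form a pointed polyhedral cone. The function $\Phi$ is convex and positively homogeneous, hence subadditive. So it is enough to prove $\Phi(h)\le0$ when $h$ spans an extreme ray of this cone. There are three cases.

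\begin{enumerate}
\item[(1)] $\alpha=0$. Then $h(p-(0,C))-\alpha'=h(p+(B',0))\le h(p)$, so $\Phi(h)=0$.

\item[(2)] $\alpha'=0$. Then the sum in $\Phi(h)$ equals $C\sum_p\omega'(p)$, which is $BC\alpha$ by \eqref{eq:total}. Again $\Phi(h)=0$.

\item[(3)] $\alpha,\alpha'>0$. Near $h$, our cone coincides with the cone of all nonnegative circulations. So $h$ spans an extreme ray of that cone too. Every nonnegative circulation is a sum of flows around simple directed cycles. After scaling, $h$ is therefore the unit flow around one such cycle. Then $h$ can be taken integer-valued, and $\alpha,\alpha'$ are positive integers.

Let $\nu_1,\nu_2',\nu_3'$ be the three numbers attached to the parameters $\alpha,B,C,\alpha',B',C'$. The first is unchanged, since it does not involve $A$ or $A'$. By \eqref{eq:total}, the length of the cycle is $\nu_2'+\nu_3'$. A simple cycle has length at most $\nu_1$, so
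\[
\nu_1+\nu_2'+\nu_3'\le2\nu_1<\nu_1+\nu_2+\nu_3 .
\]
The induction hypothesis gives $\Phi(h)\le0$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hooks}]
First let $S=\langle a,b,c\rangle$. Repeated generators are allowed, so this includes $k\le2$. Let $\Delta$ be an $S$-module, and let $n$ be critical. Take the parameters from Lemma~\ref{lem:three}, and put
\[
T=\{(x,y,z)\in\Z^3:xa+yb+zc\in\Delta\}.
\]
By \eqref{eq:n}, the surjection $(x,y,z)\mapsto xa+yb+zc$ vanishes on $L$ and sends $(A',0,-C)$ to $n$. It therefore maps the orbits in Proposition~\ref{prop:key} onto the set counted by $f_\Delta(n)$. So
\[
f_\Delta(n)\le ABC\le f_S(n),
\]
and Lemma~\ref{lem:max} proves the theorem in this case.

For $k\ge4$ we use induction on $k$. Put $d=d_{k-1}$, $m=s_k$ and $S'=\langle s_1/d,\dots,s_{k-1}/d\rangle$. Then $S=dS'+\N m$, with $m\in S'$ and $\gcd(d,m)=1$. The theorem holds for $S'$ by induction. Since $\Ap(S,m)\subseteq dS'$, every critical number has the form $dn'$.

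For $0\le j<d$, the set $\Delta_j=\{y\in\Z:jm+dy\in\Delta\}$ is an $S'$-module. When $\Delta=S$, each $\Delta_j$ equals $S'$, because $m\in S'$. Hence
\[
f_\Delta(dn')=\sum_{j=0}^{d-1}f_{\Delta_j}(n')\le d\,f_{S'}(n')=f_S(dn').
\]
Lemma~\ref{lem:max} completes the proof.
\end{proof}

\section{Gluings}\label{sec:glue}

By Lemma~\ref{lem:size}(3), maximizing the size amounts to maximizing a variance. We use the inequality of Efron and Stein \cite{ES}: a function $w(x,y)$ of two independent random variables satisfies
\[
\Var w\le\E_y\Var_xw+\E_x\Var_yw .
\]
The argument follows the way in which the spread constant of Alon, Boppana and Spencer \cite{ABS} adds over products of graphs.

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Let $\Delta$ be an $S$-module, and note that $d_1d_2\in S$. For $x\in\Z/d_2\Z$ and $y\in\Z/d_1\Z$, let $w(x,y)$ be the least element of $\Delta$ congruent to $d_1x+d_2y$ modulo $d_1d_2$. These numbers form $\Ap(\Delta,d_1d_2)$.

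For a fixed integer $y$, the numbers $(w(x,y)-d_2y)/d_1$ form the Ap\'ery set modulo $d_2$ of the $S_1$-module $\{m:d_1m+d_2y\in\Delta\}$. Lemma~\ref{lem:size}(3) bounds their variance in terms of $M(S_1)$. The same holds with the two indices exchanged. The Efron--Stein inequality therefore gives
\[
\Var w\le d_1^2\Bigl(2M(S_1)+\frac{d_2^2-1}{12}\Bigr)+d_2^2\Bigl(2M(S_2)+\frac{d_1^2-1}{12}\Bigr).
\]
Applying Lemma~\ref{lem:size}(3) with $s=d_1d_2$ yields the required upper bound for $|\la(\Delta)|$.

Now take $\Delta=d_1\Delta_1+d_2\Delta_2$, where $\Delta_i$ is an $S_i$-module of largest size. Then $w(x,y)=d_1w_1(x)+d_2w_2(y)$, where $w_1$ and $w_2$ list $\Ap(\Delta_1,d_2)$ and $\Ap(\Delta_2,d_1)$. So equality holds throughout. This proves the first formula. It also shows that $\kappa(S)$ is a largest core whenever $\kappa(S_1)$ and $\kappa(S_2)$ are.

By Delorme's theorem \cite{Del}, every complete intersection semigroup other than $\N$ is a gluing of two complete intersections with fewer generators. By induction, $M(S)=|\kappa(S)|$ for all of them. For such a semigroup,
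\[
\sum_{n\in S}e^{nt}=\frac{\prod_j(1-e^{b_jt})}{\prod_i(1-e^{s_it})},
\]
and the second formula follows from Lemma~\ref{lem:size}(2) and \eqref{eq:log}.
\end{proof}

\begin{example}
Theorem~\ref{thm:hooks} does not extend to all complete intersections. For $S=\langle14,15,20,21\rangle$, the elements $x\in S$ with $x+6\notin S$ are $0,20,21,40,41,61$. So $f_S(6)=6$. Let $I=\{0,1,2,18,19,20,21\}$ and $\Delta=I+S$. For $x,x'\in I$, the number $x+6-x'$ is negative or lies in $[3,9]\cup[22,27]$, so it is not in $S$. Hence $f_\Delta(6)\ge7$.
\end{example}

\section{Discussions}

Theorem~\ref{thm:size} reduces the largest size for any linear family, with any number of moduli, to a finite computation that does not grow with the parameter. Theorem~\ref{thm:hooks} shows that for three moduli the extremal property of $\kappa(S)$ holds separately for each hook length. Both can be combined with Theorem~\ref{thm:glue} to produce further exact formulas.

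Some questions remain open. We have not computed the constant $K$, and we do not determine $M(S)$ for an arbitrary set of four or more moduli. The next case to consider is that of patterns in three dimensions, where the staircase of Section~\ref{sec:adjust} becomes a stepped surface. It would also be interesting to classify the semigroups for which the conclusion of Theorem~\ref{thm:hooks} holds. Lemma~\ref{lem:max} reduces that question to the critical hook lengths.

\end{document}
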